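\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}

\title{\bf A Computer-Free Proof of the 2.5545 Upper Bound\\
on 2D Online Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Chin, Ting, Zhang and Zhang showed that rectangles can be packed
online into unit squares with asymptotic competitive ratio at most
2.5545. Their proof combines the Harmonic algorithm $H$ with a
fifty-type instance of Super Harmonic, and it rests on 98 integer
programs solved by computer. We give a self-contained proof that can be
checked by hand, with the slightly smaller constant 2.5543.

We keep the product algorithm $H\otimes B$ of Seiden and van Stee and
make two changes. First, the Cauchy--Schwarz inequality separates the
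two dimensions, so that weighting functions are examined one at a time
and not in pairs. Second, our one-dimensional algorithm $B$ keeps small
and medium red items in separate pools of bins. It then needs only three
nonzero red fractions, and its weights are bounded by a short case
analysis.
\end{abstract}

\section{Introduction}

The input to two-dimensional bin packing is a list of rectangles with
sides in $(0,1]$. They have to be placed in as few unit squares (bins)
as possible, parallel to the axes, unrotated and without overlap. An
online algorithm must fix the bin and the position of each rectangle
before it sees the next one.

\paragraph{Asymptotic competitive ratio}
Write $A(L)$ for the number of bins that algorithm $A$ uses on a list
$L$, and $OPT(L)$ for the minimum possible number. The asymptotic
competitive ratio of $A$ is
\[
 R_A^\infty=\limsup_{k\to\infty}\ \sup\{A(L)/k : OPT(L)=k\}.
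\]
Throughout, $O(1)$ is a constant independent of the input. A bound
$A(L)\le R\cdot OPT(L)+O(1)$ implies $R_A^\infty\le R$.

\paragraph{Previous work}
In one dimension, the Harmonic algorithm of Lee and Lee \cite{LL85} has
ratio about 1.691. It can be improved by packing a fixed fraction of the
items, called red, so that room is left for large items
\cite{LL85,RBLL89}. Seiden's Super Harmonic framework \cite{S02} reaches
1.58889 in this way. Further improvements are due to Heydrich and van
Stee \cite{HvS16} and to Balogh et al.\ \cite{BBDEL18}, who obtained
1.57829.

In two dimensions, Coppersmith and Raghavan \cite{CR89} gave the ratio
3.25, and Csirik and van Vliet \cite{CV93} gave 2.8596. Seiden and van
Stee \cite{SS03} obtained 2.66013 with the algorithm $H\otimes B$. It
stacks rectangles into slices by Harmonic, packs the slices by a
one-dimensional algorithm $B$, and averages over the two directions in
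which this can be done. Han et al.\ \cite{HCTZZ11} took for $B$ an
instance $SH+$ of Super Harmonic and proved the bound 2.5545. Their
analysis has seven weighting functions. For each of the 49 ordered pairs
it tunes a multiplier and solves two integer programs in 50 variables.
We know of no other proof of a bound this small. The best lower bound we
know is Epstein's 1.91 \cite{E19}.

\paragraph{Our contributions}
We prove that a deterministic online algorithm has asymptotic
competitive ratio below 2.5543 (Theorem~\ref{th:main}). This implies the
upper bound of \cite{HCTZZ11}. The algorithm again has the form
$H\otimes B$, but $B$ is our own; we do not reanalyze the instance
$SH+$. The simplification has two sources.
\begin{itemize}
\item We replace each weighting function of $B$ by its quadratic mean
with the Harmonic weight. If all these means sum to at most $\rho$ in a
one-dimensional bin, then $H\otimes B$ has ratio at most $\rho^2$. No
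pairs of functions and no multipliers appear.
\item We stop small and medium red items from competing for the same
bins. All small red items can then be governed by one fraction, and the
bound $\rho=1.5982$ follows from elementary estimates.
\end{itemize}
The other ingredients are known. The product algorithm, the possibility
of derandomizing it, and Lemma~\ref{lem:product} are from \cite{SS03};
that lemma is also a form of the conservative scale bound of Fekete and
Schepers \cite{FS04}. The red and blue colors follow
\cite{LL85,RBLL89,S02}. Distinguishing cases by the smallest unpaired
red item follows \cite{S02,HCTZZ11}. In \cite{HCTZZ11} the cost of a
shared bin is divided equally between the colors. We use containers and
an adjustable division, as in \cite{BBDEL18}; see also \cite{HvS16}. We
prove everything that we use.

\paragraph{Organization of the paper}
Section 2 describes Harmonic and the algorithm $B$. Section 3 gives the
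weighting functions of $B$. Section 4 defines and analyzes $H\otimes B$,
and Section 5 contains final remarks.

\section{Preliminaries}

Fix $N=8400$ and let
\[
 T=\Big\{\frac iN: \frac N4<i\le N\Big\}\ \cup\
   \Big\{\frac1j: 4\le j<N\Big\}\ \cup\
   \Big\{\frac1N\Big(1-\frac1N\Big)^i: i\ge0\Big\},
\]
where $i$ and $j$ are integers. For a size $x\in(0,1]$, the \emph{rounded
size} $\hat x$ is the least element of $T$ that is at least $x$. The set
$T$ contains $1/j$ for all $j\le N$, as well as $2/7$, $5/14$, $5/12$ and
$5/7$. Note that $\sum_{t\in T}t<\infty$.

A size is \emph{large} if it lies in $(1/2,1]$, \emph{medium} if it lies
in $(1/3,1/2]$, and \emph{small} otherwise. A small size is \emph{tiny}
if it is at most $1/N$. Fewer than $2N$ elements of $T$ are not tiny.

\subsection{The Harmonic algorithm}

We use the following version of Harmonic, with containers of capacity
$c\in\{1,2/7\}$ and items of size at most $c$. Each item is first
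rounded. For each non-tiny $t\in T$, items of rounded size $t$ are packed
$\lfloor c/t\rfloor$ to a container. Tiny items are packed together by
Next Fit: when an item does not fit into the current container, that
container is closed and a new one is opened. Define
\[
 W_{H,c}(x)=\begin{cases}
   1/\lfloor c/\hat x\rfloor & \text{if } 1/N<x\le c,\\
   \hat x/(c-1/N) & \text{if } x\le 1/N,
 \end{cases}
 \qquad\qquad W_H=W_{H,1}.
\]
Thus $W_H(x)=1/i$ for $x\in(\frac1{i+1},\frac1i]$ and $i<N$. Every full
or closed container has $W_{H,c}$-weight at least 1, and at most $2N$
containers are neither. So Harmonic uses at most
\begin{equation}\label{eq:harm}
 \sum_x W_{H,c}(x)+2N
\end{equation}
containers, where $x$ runs over the input.

\begin{lemma}\label{lem:H}
Let $j$ be a positive integer.
\begin{enumerate}
\item[(a)] If $j\le2000$ and $x\le1/j$, then $x\le W_H(x)\le(1+1/j)x$.
\item[(b)] If $j\le42$ and $J=j(j+1)$, then sizes with total at most
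$1/j$ have total $W_H$-weight at most $1/j+1/J+1/J^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x$ is not tiny, then $x\in(\frac1{i+1},\frac1i]$ for some
$i\ge j$, and $1\le W_H(x)/x<1+1/i$. If $x$ is tiny, then
$1\le W_H(x)/x\le(1-1/N)^{-2}<1+1/2000$.

(b) If some size exceeds $1/(j+1)$, it has weight $1/j$. The others then
total less than $1/J$, and by (a) they weigh at most $(1+1/J)/J$.
Otherwise (a) bounds the total weight by $(1+\frac1{j+1})/j=1/j+1/J$.
\end{proof}

\subsection{The algorithm $B$}

Algorithm $B$ packs one-dimensional items with sizes in $T$ into bins of
length 1. The fraction of red items is
\[
 \alpha(x)=\begin{cases}
  0.13 & \text{if } x\le 2/7,\\
  4/11 & \text{if } 1/3<x\le 5/14,\\
  0.23 & \text{if } 5/14<x\le 5/12,\\
  0    & \text{otherwise.}
 \end{cases}
\]
\begin{enumerate}
\item {\bf Colors.} The $n$th item of size $t$ is red if
$\lfloor\alpha(t)n\rfloor>\lfloor\alpha(t)(n-1)\rfloor$, and blue
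otherwise.

\item {\bf Containers.} Blue items are packed by Harmonic with capacity
1. A blue container for a non-tiny size $t$ is given only the length
$t\lfloor1/t\rfloor$ that it needs; one for tiny items has length 1.
Small red items are packed by Harmonic into red containers of length
$2/7$. A medium red item of size $t$ gets its own red container, of
length $t$. The \emph{kind} of a container is its color together with
either its non-tiny item size or the label ``tiny''.

\item {\bf Pools.} Containers of small red items go to pool 1, and
containers of medium red items go to pool 2. The blue containers of each
kind go alternately to pools 1 and 2. The pools use separate bins.

\item {\bf Bins.} A container is placed as soon as it is opened. Suppose
some bin of its pool holds just one container, of the opposite color,
and the two lengths sum to at most 1. Then the new container goes to the
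right end of the oldest such bin, and the two are \emph{paired}.
Otherwise it goes to the left end of a new bin.
\end{enumerate}
The share of a red container taken by a red item of size $x$ is
\[
 W_R(x)=W_{H,2/7}(x)\quad\text{for } x\le2/7,\qquad
 W_R(x)=1\quad\text{for } x>2/7.
\]

\section{Weighting Functions for $B$}

\subsection{Dividing the cost of a bin}

\begin{lemma}\label{lem:charge}
Consider one pool at the end of the input. Let $\theta$ be the least
length of an unpaired red container in it, with $\theta=\infty$ if there
is none, and let $0\le\nu\le1$. Charge $\nu$ to each red container of
length less than $\theta$, charge $1-\nu$ to each blue container of
length at most $1-\theta$, and charge 1 to all other containers. Then
the total charge is at least the number of bins in the pool.
\end{lemma}

\begin{proof}
A bin with two containers is charged at least $\nu+(1-\nu)$. An unpaired
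red container has length at least $\theta$, so it is charged 1. An
unpaired blue container is also charged 1. Otherwise it would fit
together with the shortest unpaired red container, and whichever of the
two was opened later would have been paired.
\end{proof}

The purpose of the pools is the following. A discount on a blue
container has to be paid for by every red container that might share its
bin. With two pools, we can discount large items on account of the medium
red items without charging anything to the small red items.

\subsection{The weighting functions}

We write $\alpha$ for $\alpha(x)$. The first function is used when pool 1
has an unpaired red container:
\[
 W^0(x)=\begin{cases}
  1/2 & \text{if } 1/2<x\le5/7,\\
  (1-\alpha)/4+\alpha & \text{if } 1/3<x\le5/14,\\
  (1-\alpha)W_H(x)+\alpha W_R(x) & \text{otherwise.}
 \end{cases}
\]
The others are indexed by
$\theta\in\Theta=\big(T\cap(\frac13,\frac5{12}]\big)\cup\{\infty\}$. Put
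\[
 \nu=\tfrac56\ \text{ if }\theta\le\tfrac5{14},\qquad
 \nu=\tfrac12\ \text{ if }\tfrac5{14}<\theta\le\tfrac5{12},\qquad
 \nu=0\ \text{ if }\theta=\infty,
\]
and
\[
 W^\theta(x)=\begin{cases}
  (1-\alpha)W_H(x) & \text{if $x$ is small},\\
  (1-\alpha)/2+\nu\alpha & \text{if $x$ is medium and } \hat x<\theta,\\
  (1-\alpha)/2+\alpha & \text{if $x$ is medium and } \hat x\ge\theta,\\
  1-\nu/2 & \text{if $x$ is large and } x\le1-\theta,\\
  1 & \text{if $x$ is large and } x>1-\theta.
 \end{cases}
\]
Let $\WW=\{W^0\}\cup\{W^\theta:\theta\in\Theta\}$. Each function in this
finite family, like $W_H$ and $W_R$, depends only on $\hat x$ and is at
most a constant times $\hat x$. In particular, each has a finite sum over
$T$.

\begin{theorem}\label{th:B}
For every list $L$ of sizes in $T$ there is a $W\in\WW$ with
\[
 B(L)\le\sum_{x\in L}W(x)+O(1).
\]
\end{theorem}

\begin{proof}
Suppose each container gets a charge in $[0,1]$ that depends only on its
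kind and its pool. For a size $x$, let $b(x)$ be the charge of a blue
container for $x$, averaged over the two pools. Let $r(x)$ be the charge
of a red container for $x$, or 0 if $\alpha(x)=0$. The total charge is
then at most
\begin{equation}\label{eq:total}
 \sum_{x\in L}\Big((1-\alpha)W_H(x)\,b(x)+\alpha W_R(x)\,r(x)\Big)+O(1).
\end{equation}
Indeed, for each size, the numbers of red and blue items differ from
their exact proportions by less than 1. This costs at most
$\sum_{t\in T}(W_H(t)+W_R(t))=O(1)$. Each of the finitely many kinds has
at most one container that is still open, and each blue kind is divided
evenly between the pools up to one container. This also costs $O(1)$.

Case 1: pool 1 has an unpaired red container. Apply
Lemma~\ref{lem:charge} to pool 1 with threshold $2/7$ and $\nu=1$, and
charge 1 to every container in pool 2. Blue containers for sizes in
$(1/2,5/7]$ or $(1/3,5/14]$ have length at most $5/7$, so $b(x)=1/2$ for
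these sizes. Bounding all other values of $b$ and $r$ by 1 in
\eqref{eq:total} gives $W^0$.

Case 2: pool 1 has no unpaired red container. In pool 1, charge 1 to the
blue containers and 0 to the red ones, which pays for all its bins. Apply
Lemma~\ref{lem:charge} to pool 2, with its threshold $\theta\in\Theta$
and the value of $\nu$ chosen above. Then $r(x)=0$ for small $x$,
$r(x)\le\nu$ for medium $x<\theta$, and $b(x)=1-\nu/2$ for large
$x\le1-\theta$. Bounding all other values by 1 in \eqref{eq:total} gives
$W^\theta$.
\end{proof}

\section{Algorithm $H\otimes B$ and Its Analysis}

\subsection{Algorithms $H\times B$ and $H\otimes B$}

Algorithm $H\times B$ handles a rectangle of width $x$ and height $y$ in
two steps.
\begin{enumerate}
\item {\bf Rectangles into slices.} For each $t\in T$, a separate copy of
Harmonic with capacity 1 packs the heights of the rectangles with
$\hat x=t$. Its containers are vertical slices of width $t$ and height 1.
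\item {\bf Slices into bins.} Each newly opened slice is passed to a
single copy of $B$ as an item of size $t$. This fixes its bin and its
horizontal position.
\end{enumerate}
Algorithm $B\times H$ does the same with horizontal slices. Algorithm
$H\otimes B$ runs both, on separate bins. For each pair $(s,t)\in T^2$,
it sends the rectangles with $(\hat x,\hat y)=(s,t)$ alternately to the
one and to the other. It is deterministic and online, and it rotates no
rectangle.

\begin{theorem}\label{th:cost}
For every list $L$ of rectangles there are $W,W'\in\WW$ such that
\[
 (H\otimes B)(L)\le
 \sum_{(x,y)\in L}\frac{W(x)W_H(y)+W_H(x)W'(y)}2+O(1).
\]
\end{theorem}

\begin{proof}
Let $L_1$ be the sublist sent to $H\times B$. By \eqref{eq:harm}, the
number of slices of width $t$ is at most $2N$ plus the sum of $W_H(y)$
over the rectangles of $L_1$ with $\hat x=t$. So by Theorem~\ref{th:B},
for some $W\in\WW$, algorithm $H\times B$ uses at most
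\[
 \sum_{(x,y)\in L_1}W(x)W_H(y)+2N\sum_{t\in T}W(t)+O(1)
\]
bins. The middle term is $O(1)$. For each pair $(s,t)$, the list $L_1$
contains half of the rectangles with these rounded sides, up to one
rectangle. Hence the first term exceeds
$\frac12\sum_{(x,y)\in L}W(x)W_H(y)$ by at most
$\sum_{s,t\in T}W(s)W_H(t)=O(1)$. Adding the symmetric bound for
$B\times H$ completes the proof.
\end{proof}

\subsection{Reducing the upper bound to one dimension}

For a function $f\colon(0,1]\to[0,\infty)$, let $\PP(f)$ be the supremum
of $\sum_{x\in X}f(x)$ over all finite multisets $X$ of sizes with total
at most 1.

\begin{lemma}[\cite{SS03,FS04}]\label{lem:product}
Let $\PP(f)$ and $\PP(g)$ be finite. If the rectangles $p=(x_p,y_p)$ are
packed in one bin, then $\sum_p f(x_p)g(y_p)\le\PP(f)\PP(g)$.
\end{lemma}

\begin{proof}
Write $p\prec p'$ if the right edge of $p$ is at or to the left of the
left edge of $p'$. This is a strict partial order, and the widths along a
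chain sum to at most 1. Let $a_p$ be the largest value of
$\sum_i f(x_{p_i})$ over all chains $p_1\prec\dots\prec p_m\prec p$ with
$m\ge0$, and put $I_p=[a_p,\,a_p+f(x_p))$. Then
$I_p\subseteq[0,\PP(f))$, and $I_p$ and $I_{p'}$ are disjoint whenever
$p\prec p'$.

Fix $z$. Any two rectangles whose intervals contain $z$ are incomparable,
so one of them lies above the other. The heights of all these rectangles
therefore sum to at most 1, and $\sum_{p:\,z\in I_p}g(y_p)\le\PP(g)$.
Integrate over $0\le z<\PP(f)$.
\end{proof}

Let $q(a,b)=\sqrt{(a^2+b^2)/2}$ be the quadratic mean. For $W\in\WW$
define
\[
 F_W(x)=q\big(W_H(x),W(x)\big).
\]

\begin{lemma}\label{lem:CS}
If $\PP(F_W)\le\rho$ for every $W\in\WW$, then
$(H\otimes B)(L)\le\rho^2\,OPT(L)+O(1)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
 \frac{W(x)W_H(y)+W_H(x)W'(y)}2\le F_W(x)\,F_{W'}(y).
\]
By Lemma~\ref{lem:product}, the right side sums to at most $\rho^2$ over
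each bin of an optimal packing. Now apply Theorem~\ref{th:cost}.
\end{proof}

\subsection{Bounding the weight in a single bin}

Write $F^0$ and $F^\theta$ for the functions $F_W$ that belong to $W^0$
and $W^\theta$. Each numerical bound on a quadratic mean below is rounded
up and can be verified by squaring.

\begin{lemma}\label{lem:F0}
$F^0(x)\le1.592\,x$ for all $x$. Hence $\PP(F^0)\le1.592$.
\end{lemma}

\begin{proof}
For $x\le2/7$ we have $W^0/W_H=0.87+0.13\,W_R/W_H$. The ratio $W_R/W_H$
is 3 on $(1/4,2/7]$. If $\hat x=1/j$ with $4\le j<N$, it equals
$j/\lfloor2j/7\rfloor$. This is $j$ for $j=4,5,6$, and it is at most
$21/4$ for $j\ge7$, because $\lfloor z\rfloor\ge2z/3$ for $z\ge2$. For
tiny $x$ the ratio is $(1-1/N)/(2/7-1/N)<4$. So $W_R/W_H\le6$ on
$(0,1/6]$.

Since $F^0(x)/x=(W_H(x)/x)\cdot q(1,W^0(x)/W_H(x))$, we get the following
upper bounds.
\[
\renewcommand{\arraystretch}{1.15}
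\begin{array}{|c|c|c|c|}
\hline
 x & W_H(x)/x & W^0(x)/W_H(x) & F^0(x)/x\\
\hline
 (5/7,\,1]     & 7/5 & 1     & 1.400\\
 (1/2,\,5/7]   & 2   & 1/2   & 1.582\\
 (5/12,\,1/2]  & 6/5 & 1     & 1.200\\
 (5/14,\,5/12] & 7/5 & 1.23  & 1.570\\
 (1/3,\,5/14]  & 3/2 & 23/22 & 1.535\\
 (2/7,\,1/3]   & 7/6 & 1     & 1.167\\
 (1/4,\,2/7]   & 4/3 & 1.26  & 1.517\\
 (1/5,\,1/4]   & 5/4 & 1.39  & 1.514\\
 (1/6,\,1/5]   & 6/5 & 1.52  & 1.544\\
 (0,\,1/6]     & 7/6 & 1.65  & 1.592\\
\hline
\end{array}
\]
The last column proves the lemma.
\end{proof}

\begin{lemma}\label{lem:Ftheta}
$\PP(F^\theta)\le1.5982$ for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Let $X$ be a multiset of sizes with total at most 1. In this proof,
weight means $F^\theta$-weight. We first list the weights of the three
classes of sizes.

\emph{Small sizes.} A size $x\le2/7$ has weight $\kappa W_H(x)$, where
$\kappa=q(1,0.87)$ lies between $0.937$ and $0.9373$. A size
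$x\in(2/7,1/3]$ has weight $1/3$. Cutting it into the two sizes $0.26$
and $x-0.26$ increases the weight, since $\kappa(1/3+0.025)>1/3$. So we
may assume that all small sizes in $X$ are at most $2/7$. By
Lemma~\ref{lem:H}(b), small sizes with total at most $1/j$ weigh at most
$s_j$, where
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 j   & 3 & 4 & 6 & 7 & 12 & 42\\
\hline
 s_j & 0.3971 & 0.2836 & 0.1791 & 0.1510 & 0.0842 & 0.0229\\
\hline
\end{array}
\]

\emph{Medium sizes.} A size in $(5/12,1/2]$ has weight $1/2$. So does any
medium size $y$ with $\hat y<\theta$ when $\nu=1/2$. The remaining
possibilities are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
 y & \theta=\infty & \hat y<\theta\le5/14 & \hat y\ge\theta\\
\hline
 (1/3,\,5/14] & q(\frac12,\frac7{22})\le0.4191
              & q(\frac12,\frac{41}{66})\le0.5639
              & q(\frac12,\frac{15}{22})\le0.5979\\
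 (5/14,\,5/12]& q(\frac12,0.385)\le0.4463
              & \text{impossible}
              & q(\frac12,0.615)\le0.5605\\
\hline
\end{array}
\]

\emph{Large sizes.} A large size $x>1-\theta$ has weight 1. A large size
$x\le1-\theta$ has weight $q(1,7/12)\le0.8187$ if $\theta\le5/14$, and
$q(1,3/4)\le0.8839$ if $\theta>5/14$.

\medskip
Case 1: $X$ has no large size. It has at most two medium sizes. If it has
two, its weight is at most $2(0.5979)+s_3=1.5929$. Otherwise we use that
a small size $x$ weighs at most $4x/3$. The total weight is then at most
$\max\{4/3,\ 0.5979+\frac43\cdot\frac23\}<1.5$.

\medskip
Case 2: $X$ has a large size and no medium size. The small sizes total
less than $1/2$. If one of them exceeds $1/4$, the weight of $X$ is at
most $1+\kappa/3+s_4<1.5961$. Otherwise Lemma~\ref{lem:H}(a) bounds it by
$1+\kappa\cdot\frac54\cdot\frac12<1.586$.

\medskip
Case 3: $X$ has a large size $x$ and a medium size $y$. All other sizes
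are small. Their total is less than $1/6$, less than $1/7$ if $y>5/14$,
and less than $1/12$ if $y>5/12$.
\begin{enumerate}
\item[(i)] Suppose $\theta=\infty$. The weight of $X$ is at most
\[
 1+\max\{0.4191+s_6,\ 0.4463+s_7,\ 0.5+s_{12}\}=1.5982.
\]

\item[(ii)] Suppose $\theta$ is finite and $x\le1-\theta$. If
$\theta\le5/14$, the weight is at most
\[
 0.8187+0.5979+s_6=1.5957.
\]
If $\theta>5/14$, then either $y\le5/14$ and $y$ weighs $1/2$, or
$y>5/14$ and $y$ weighs at most $0.5605$. The weight of $X$ is at most
\[
 0.8839+\max\{0.5+s_6,\ 0.5605+s_7\}=1.5954.
\]

\item[(iii)] Suppose $\theta$ is finite and $x>1-\theta$. Then
$y<\theta$, so $\hat y\le\theta$, and the small sizes total less than
$\theta-y$. There are three possibilities.
\begin{itemize}
\item If $\hat y=\theta$, then $\theta-y<1/N$. A small size weighs at
most twice its size, so the weight of $X$ is at most
$1+0.5979+2/N<1.5982$.
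\item If $\hat y<\theta\le5/14$, then $\theta-y<5/14-1/3=1/42$. The
weight is at most $1+0.5639+s_{42}=1.5868$.
\item If $\hat y<\theta$ and $\theta>5/14$, then
$\theta-y<5/12-1/3=1/12$. The weight is at most $1+0.5+s_{12}=1.5842$.
\end{itemize}
\end{enumerate}
In every case the weight of $X$ is at most $1.5982$.
\end{proof}

\begin{theorem}\label{th:main}
For every list $L$ of rectangles, the deterministic online algorithm
$H\otimes B$ uses at most $1.5982^2\,OPT(L)+O(1)$ bins. Its asymptotic
competitive ratio is therefore less than $2.5543$, and in particular at
most $2.5545$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:F0} and~\ref{lem:Ftheta}, we may take $\rho=1.5982$ in
Lemma~\ref{lem:CS}. Finally, $1.5982^2=2.55424324$.
\end{proof}

\section{Concluding Remarks}

The gain over 2.5545 is incidental: the parameters of $B$ were chosen to
keep the proof short. Two patterns come closest to the bound in
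Lemma~\ref{lem:Ftheta}. One consists of sizes just above $1/2$, $1/3$,
$1/7$ and $1/43$, with $\theta=\infty$. The other is a pair of sizes near
$2/3$ and $1/3$, with $\theta$ just above $1/3$. Raising the fraction
$4/11$ makes the first lighter and the second heavier.

The proof of Lemma~\ref{lem:CS} uses nothing about $B$ except that it has
weighting functions as in Section 3.2 and Theorem~\ref{th:B}. It can
therefore be applied to other one-dimensional algorithms with such
functions. The gap to the lower bound 1.91 remains open.

\end{document}
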